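\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lessapprox}

\begin{document}
\title{Critical decoupling for the paraboloid in dimensions four, five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $d=3,4,5$ we prove that the $\ell^2$ decoupling constant of the paraboloid in $\R^{d+1}$, at the critical exponent $2(d+2)/d$ and at scale $R$, is at most $\exp(C(\log\log R)^{2d-3})$. This replaces the loss $R^\varepsilon$ of Bourgain and Demeter by a quasi-polylogarithmic one, and extends the high-low method to critical exponents that are not even integers. The main new ingredients are a sharp decoupling inequality for frequencies near a union of hyperplanes and a pruning procedure adapted to it. We deduce bounds for positively curved hypersurfaces and for exponential sums.
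\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
Let $p_d=2(d+2)/d$. Suppose that $f=\sum_\theta f_\theta$ has spectrum in the $R^{-1}$-neighbourhood of the truncated paraboloid in $\R^{d+1}$, and that the $f_\theta$ correspond to caps of diameter $R^{-1/2}$. Let $\mathrm{Dec}_d(R)$ be the best constant in
$$\|f\|_{p_d}\le \mathrm{Dec}_d(R)\Big(\sum_\theta\|f_\theta\|_{p_d}^2\Big)^{1/2}.$$
Bourgain and Demeter \cite{BD15} proved that $\mathrm{Dec}_d(R)\lesssim_\varepsilon R^\varepsilon$. Their iteration gives only a weak quantitative bound. For the parabola, Li \cite{L20} obtained $\exp(C\log R/\log\log R)$ in this way. Bourgain's example \cite{B93} gives the lower bound $(\log R)^{1/p_d}$, which is conjectured to be the true order \cite[Conjecture 1.1]{OR26}.

Much more is known when $p_d$ is an even integer. Guth, Maldague and Wang \cite{GMW24} proved $\mathrm{Dec}_1(R)\lesssim(\log R)^C$ by the high-low method, and Du \cite{D26} obtained the sharp power. For $d=2$ the sharp bound
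\begin{equation}\label{base}
\mathrm{Dec}_2(R)\lesssim(\log R)^{1/4}
\end{equation}
was proved by Lai and Xu and by Oliveira and Ramos; see \cite[Corollary 1.4]{OR26} and \cite{P1}.

For the integer paraboloid, the sharp periodic Strichartz estimate is due to Herr and Kwak \cite{HK24} for $d=2$, to Deng, Fan, Guo, Guo and Luo \cite{DFGGL26} for $d=1$, and to Wei \cite{W26} in general. Wei's proof uses reduction modulo primes and does not give decoupling. For work below the critical exponent, see \cite{P2}. As far as I know, nothing beyond the Bourgain--Demeter argument was available for $\mathrm{Dec}_d$ with $d\ge3$.

\subsection{Main results}
\begin{thm}\label{main}
Let $d\in\{3,4,5\}$. For $R\ge100$,
$$\mathrm{Dec}_d(R)\le\exp\big(C(\log\log R)^{2d-3}\big).$$
\end{thm}

This falls short of the conjecture in two respects: the bound is larger than a power of $\log R$, and the dimensions $d\ge6$ are not covered. The restriction $d\le5$ is used only once, in Lemma \ref{slabs}.

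\begin{cor}\label{surf}
Let $d\in\{3,4,5\}$, and let $\varphi\in C^3([0,1]^d)$ have positive definite Hessian. Let $\theta$ run over the dyadic subcubes of side $\delta<1/100$. If $f_\theta$ has spectrum in $\{(\xi,\omega):\xi\in\theta,\ |\omega-\varphi(\xi)|\le\delta^2\}$, then
$$\Big\|\sum_\theta f_\theta\Big\|_{p_d}\le\exp\big(C_\varphi(\log\log\delta^{-1})^{2d-2}\big)\Big(\sum_\theta\|f_\theta\|_{p_d}^2\Big)^{1/2}.$$
\end{cor}

\begin{cor}\label{sums}
Let $d\in\{3,4,5\}$ and $\delta<1/100$, and let $\Xi$ be a $\delta$-separated subset of the unit ball of $\R^d$. For every cube $B\subset\R^{d+1}$ of side at least $\delta^{-2}$,
$$\Big(\frac1{|B|}\int_B\Big|\sum_{\xi\in\Xi}a_\xi e^{i(x\cdot\xi+t|\xi|^2)}\Big|^{p_d}\Big)^{1/p_d}\le\exp\big(C(\log\log\delta^{-1})^{2d-3}\big)\|a\|_{\ell^2}.$$
\end{cor}

The proof is an induction on $d$. The high-low method \cite{GSW19,GMW24} estimates the oscillating part of a square function in $L^2$. For $d\ge2$, all the caps near a hyperplane can contribute to the same frequency, so this estimate is good only if hyperplanes carry little mass. In the opposite case the caps are covered by few hyperplanes, and we use decoupling in dimension $d-1$. The two bounds match at the critical exponent, provided that $N$ hyperplanes in arbitrary position cost no more than $N$ parallel ones. We prove this in Section 3. In Section 4 we combine the two bounds by pruning wave packets, with a threshold that depends on the position of the cap.

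We also use several known ideas. These are the halving of scales in refined decoupling \cite{GIOW20}, the passage from multilinear Kakeya to multilinear restriction \cite{BCT06}, the broad--narrow method \cite{BG11}, random dyadic grids \cite{NTV03}, and the sampling argument for $\varepsilon$-nets \cite{HW87}. The results quoted without proof are \eqref{base} and Guth's endpoint multilinear Kakeya theorem \cite{G10}.

Section 2 contains preliminary results. Section 5 proves a multilinear estimate, and Section 6 deduces Theorem \ref{main} from it. The corollaries are proved in Section 7.

We write $n=d+1$ and $z=(x,t)\in\R^d\times\R$, with dual variables $(\xi,\omega)$. The spectrum of a function is the support of its Fourier transform. The notation $A\lesssim B$ means $A\le CB$. Constants $C$ depend only on $d$, unless indicated otherwise.

\section{Preliminary}
\subsection{Families of caps}
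For $c\in\R^d$ and $r>0$ put
$$\Theta(c,r)=\{(\xi,\omega):|\xi-c|\le r,\ |\omega-2c\cdot\xi+|c|^2|\le r^2\}.$$
Let $0<r\le1$. An \emph{$r$-family with constant $C_0$} is a finite collection $(f_\theta)$ such that $f_\theta$ has spectrum in $\Theta(c_\theta,C_0r)$, where the centres $c_\theta$ are $r$-separated and $|c_\theta|\le C_0$. We write
$$f=\sum_\theta f_\theta,\qquad D_s(f)=\Big(\sum_\theta\|f_\theta\|_s^2\Big)^{1/2}.$$

Let $K_d(\delta)$ be the least constant such that $\|f\|_{p_d}\le K_d(\delta)D_{p_d}(f)$ for all $r$-families with constant $1$ and $r\ge\delta$. It is finite and at least $1$. A family with constant $C_0$ splits into $O_{C_0}(1)$ subfamilies which, after a Galilean transformation, have constant $1$ at scale $\min(1,C_0r)$. So other constants cost only a bounded factor. All constants $C_0$ below are bounded in terms of $d$, and we usually omit them. It suffices to prove Theorem \ref{main} for $K_d(\delta)$, with $R=\delta^{-2}$. In this notation \eqref{base} reads $K_2(\delta)\lesssim(\log\delta^{-1})^{1/4}$.

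For a cube $\tau\subset\R^d$ of side $\rho\in[r,1]$ and centre $c_\tau$, put $f_\tau=\sum_{c_\theta\in\tau}f_\theta$. As $\tau$ runs over a grid, $(f_\tau)$ is a $\rho$-family. Moreover,
\begin{equation}\label{resc}
|f_\tau(x,t)|=|F(\rho(x+2tc_\tau),\rho^2t)|,
\end{equation}
where $F$ is the sum of an $(r/\rho)$-family. If $C_0\ge\sqrt d$, the rescaled family has the same constant.

\subsection{Weights}
Fix $M=10n$. Let $w_R$ be the probability density proportional to $(1+|z|/R)^{-M}$. For a cube $B\subset\R^n$ of side $R$ and centre $z_B$, let $\eta_B\ge0$ be a translate and dilate of a fixed Schwartz function, with $\eta_B\ge1$ on $B$ and spectrum in the ball of radius $1/R$. If $(f_\theta)$ is an $r$-family and $R\ge r^{-2}$, then so is $(\eta_Bf_\theta)$. If $R\gtrsim1/r$, Plancherel's theorem gives
\begin{equation}\label{orth}
\int_B|f|^2\lesssim\sum_\theta\int|\eta_Bf_\theta|^2.
\end{equation}

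Choose $\phi_\theta$ with $\|\phi_\theta\|_1\lesssim1$ such that $\widehat{\phi_\theta}$ equals $1$ on $\Theta(c_\theta,C_0r)$ and is supported in $\Theta(c_\theta,2C_0r)$. Define
$$v_\theta(x,t)=r^{d+2}(1+r|x+2tc_\theta|+r^2|t|)^{-M},\qquad g[f]=\sum_\theta|f_\theta|^2*v_\theta.$$
Then
\begin{equation}\label{slow}
|f_\theta|^2\lesssim|f_\theta|^2*v_\theta,\qquad g[f](z)\lesssim(1+r|z-z'|)^Mg[f](z').
\end{equation}

\subsection{The induction on the dimension}
Fix $d\in\{3,4,5\}$ and a small $\delta$. Put
$$L=\log\delta^{-1},\qquad K=K_d(\delta),\qquad X=\max(L,K_{d-1}(\delta)),$$
$$p=p_d,\qquad q=\frac p2,\qquad P=p_{d-1},\qquad\gamma=\frac P2-1=\frac2{d-1}.$$
We write $A\la B$ for $A\le X^CB$. All families have scale $r\ge\delta$. We shall prove that
\begin{equation}\label{goal}
K\le X^{C(\log L)^2}.
\end{equation}
Starting from \eqref{base}, this gives Theorem \ref{main} for $d=3,4,5$ in turn.

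An \emph{$r$-slab} is the $r$-neighbourhood of a hyperplane in $\R^d$. An $r$-family is \emph{covered by $N$ slabs} if its centres lie in a union of $N$ $r$-slabs.

\begin{lem}\label{one}
If $(f_\theta)$ is covered by $O(1)$ slabs, then $\|f\|_s\la D_s(f)$ for $2\le s\le P$.
\end{lem}
\begin{proof}
We may assume that there is one slab and, after a rotation and a Galilean transformation, that it is $|\xi_d|\le r$. For fixed $x_d$, the functions $f_\theta$ form $O(1)$ families in dimension $d-1$. Apply the definition of $K_{d-1}$, integrate in $x_d$, and use Minkowski's inequality. This gives the case $s=P$. The other cases follow by interpolating the operator $(u_\theta)\mapsto\sum u_\theta*\phi_\theta$ with its $L^2$ bound.
\end{proof}

\subsection{Multilinear restriction for thin simplices}
We use Guth's theorem \cite{G10} in the following form. Let $e_0=0$, and let $e_1,\dots,e_d$ be the standard basis. For $0\le j\le d$ let $\Sigma_j$ be a finite set. For $\sigma\in\Sigma_j$, let $U_\sigma\ge0$ be constant along a direction $(b_\sigma,1)$, where $|b_\sigma+2e_j|$ is less than a small dimensional constant. Then
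\begin{equation}\label{guth}
\int_{\R^n}\prod_{j=0}^d\Big(\sum_{\sigma\in\Sigma_j}U_\sigma\Big)^{1/d}\lesssim\prod_{j=0}^d\Big(\sum_{\sigma\in\Sigma_j}\int_{\R^d}U_\sigma(x,0)\,dx\Big)^{1/d}.
\end{equation}
Guth's statement concerns indicator functions of cylinders of equal radius, and \eqref{guth} follows from it by approximation.

Fix a large constant $C_1$. A tuple $(c_0,\dots,c_d)$ in $\R^d$ is \emph{$\rho$-transversal} if the matrix $\mathsf A$ with columns $c_j-c_0$ is invertible and $\|\mathsf A^{-1}\|\le(C_1\rho)^{-1}$. No upper bound on $\|\mathsf A\|$ is assumed.

\begin{lem}\label{mlr}
Let $(c_0,\dots,c_d)$ be $1$-transversal and let $1\le R\le1/\delta$. Suppose that each $\Phi_j\in L^2$ has spectrum in $\{|\xi|\le C_0,\ |\omega-|\xi|^2|\le C_0/R\}$. Then
$$\int\prod_{j=0}^d|\Phi_j(x+2tc_j,t)|^{2/d}\,dx\,dt\la\prod_{j=0}^d\Big(\int(|\Phi_j|^2*w_R)^{1+1/d}\Big)^{1/n}.$$
\end{lem}
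\begin{proof}
We may assume that $c_0=0$. Let $f_j$ be the modulation of $\Phi_j(x+2tc_j,t)$ whose spectrum lies in $\{|\xi-c_j|\le C_0,\ |\omega-|\xi|^2|\le C_0/R\}$. Let $W_T$ be the probability density proportional to $(1+(|\mathsf A^{-1}x|+|t|)/T)^{-M}$, and put
$$I(T)=\int\prod_j(|f_j|^2*W_T)^{1/d}.$$
We claim that $I(T)\lesssim I(T^2)$ for $1\le T\le R^{1/2}$.

Split $f_j=\sum_{\sigma\in\Sigma_j}f_\sigma$ by a smooth partition of unity in $\xi$ at scale $1/T$. Since $\|\mathsf A^{-1}\|\le1$, the weight $W_T$ varies slowly in $x$ at scale $T$. Local orthogonality in $x$ therefore gives
$$|f_j|^2*W_T\lesssim\sum_\sigma u_\sigma,\qquad\sum_\sigma u_\sigma*W_{T^2}\lesssim|f_j|^2*W_{T^2},$$
where $u_\sigma=|f_\sigma|^2*W_T$.

Let $\Gamma$ be a translate, with centre $z_0$, of the box $\{|\mathsf A^{-1}x|_\infty\le T^2,\ |t|\le T^2\}$, and put $\widetilde W=|\Gamma|W_{T^2}(\cdot-z_0)$. The spectrum of $u_\sigma$ lies in $|\omega-2c_\sigma\cdot\xi|\lesssim T^{-2}$. So its restriction to a line in the direction $(-2c_\sigma,1)$ is band-limited at scale $T^{-2}$. Since $|\mathsf A^{-1}c_\sigma|\lesssim1$, for $z\in\Gamma$ we obtain
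$$u_\sigma(z)\lesssim U_\sigma(z):=T^{-2}\int_\R(u_\sigma\widetilde W)(z+s(-2c_\sigma,1))\,ds.$$
In the coordinates $(\mathsf A^{-1}x,t)$, inequality \eqref{guth} applies, because $|\mathsf A^{-1}c_\sigma-e_j|\lesssim1/C_1$. It gives
$$\int_\Gamma\prod_j\Big(\sum_\sigma u_\sigma\Big)^{1/d}\lesssim|\Gamma|\prod_j\Big(\sum_\sigma u_\sigma*W_{T^2}(z_0)\Big)^{1/d}.$$
Summing over a tiling by boxes $\Gamma$ proves the claim.

The same argument with $T=1$ and the single function $u=|f_j|^2$ bounds the left side of the lemma by $CI(1)$. Since $I(T)\sim I(1)$ for $1\le T\le2$, using the claim $O(\log L)$ times bounds it by $L^CI(R)$.

Finally, let $w_R^{(j)}(x,t)=w_R(x+2tc_j,t)$. Then $W_R\lesssim W_R*w_R^{(j)}$. The inequalities of H\"older and Young complete the proof.
\end{proof}

\section{Decoupling for unions of slabs}
For parallel slabs, the next lemma is a standard interpolation. That argument does not apply to crossing slabs. We use instead the density of a level set along the normal directions.

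\begin{lem}\label{slabs}
If $(f_\theta)$ is covered by $N$ slabs, then $\|f\|_P^P\la N^\gamma D_P(f)^P$.
\end{lem}
\begin{proof}
We first prove a weak type bound. Normalize $D_P(f)=1$. Assign each $\theta$ to one slab, so that $f=\sum_{i\le N}f_i$. By Lemma \ref{one} and the Cauchy--Schwarz inequality, $\sum_i\|f_i\|_P\la N^{1/2}$.

Let $\nu_i$ be a unit normal to the $i$-th slab, and put
$$\mathcal A_iu(x,t)=\int_\R u(x+s\nu_i,t)\,r(1+r|s|)^{-2}\,ds.$$
On the spectrum of $f_i$, the quantity $\xi\cdot\nu_i$ lies in an interval of length $O(r)$. Hence $|f_i|\lesssim\mathcal A_i|f_i|$. Put $U=\{|f|>\lambda\}$ and $b_i=\mathcal A_i\chi_U$. Since $\mathcal A_i$ is self-adjoint,
\begin{equation}\label{dual}
\lambda|U|\le\sum_i\int_U|f_i|\lesssim\sum_i\|f_i\|_P\|b_i\|_{P'}.
\end{equation}

Clearly $\|b_i\|_1\lesssim|U|$. For a second bound, partition all the centres into slabs $S$ parallel to the $i$-th one. Local orthogonality on lines in the direction $\nu_i$ gives
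$$\lambda^2b_i\le\mathcal A_i|f|^2\lesssim\sum_S\mathcal A_i|f_S|^2.$$
By Lemma \ref{one},
$$\|b_i\|_{P/2}\lesssim\lambda^{-2}\sum_S\|f_S\|_P^2\la\lambda^{-2}.$$
Since $d\le5$, we have $P\ge3$, that is, $1<P'\le P/2$. With $s=1/(P-2)\in(0,1]$, H\"older's inequality gives $\|b_i\|_{P'}\la|U|^{1-s}\lambda^{-2s}$. Inserting this in \eqref{dual}, we get $\lambda^P|U|\la N^\gamma$.

Now apply the weak type bound to $(\eta_Bf_\theta)$, where $B$ is a cube of side $r^{-2}$. We have $\|\eta_Bf\|_\infty\lesssim r^{-d/2}D_P(\eta_Bf)$, and the levels below $|B|^{-1/P}D_P(\eta_Bf)$ are harmless on $B$. So only $O(L)$ dyadic levels matter, and
$$\|f\|_{L^P(B)}^P\la N^\gamma D_P(\eta_Bf)^P.$$
Sum over $B$ and use Minkowski's inequality.
\end{proof}

\begin{lem}\label{refined}
If $(f_\theta)$ is covered by $N$ slabs, then
$$\int|f|^Pg[f]^{-\gamma}\le X^{C\log L}N^\gamma\sum_\theta\|f_\theta\|_2^2.$$
\end{lem}
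\begin{proof}
We may assume that $N\lesssim\delta^{-d}$. Fix $C_0\ge\sqrt d$, and let $\mathcal C(r)$ be the best constant that can replace $X^{C\log L}$ for $r$-families with constant $C_0$. By \eqref{slow}, $\mathcal C(r)\lesssim1$ for $r\ge1/2$. So it suffices to show that $\mathcal C(r)\la\mathcal C(r^{1/2})$.

Group the centres into grid cubes $\tau$ of side $r^{1/2}$. Put $g_\tau=\sum_{c_\theta\in\tau}|f_\theta|^2*v_\theta$. Let $N_\tau$ be the number of the given slabs that contain a centre lying in $\tau$. At the cost of a power of $L$, we may assume that $N_2\le N_\tau<2N_2$ for all $\tau$.

In any set of these cubes, some given slab meets a proportion at least $N_2/N$ of them. Choosing slabs greedily, we see that the $r^{1/2}$-family $(f_\tau)$ is covered by $O(LN/N_2)$ slabs.

Let $B$ be a cube of side $1/r$. By \eqref{slow}, Lemma \ref{slabs} and H\"older's inequality,
\begin{align*}
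\int_B|f|^Pg[f]^{-\gamma}&\la(N/N_2)^\gamma\,g[f](z_B)^{-\gamma}\Big(\sum_\tau\|\eta_Bf_\tau\|_P^2\Big)^{1+\gamma}\\
&\le(N/N_2)^\gamma\sum_\tau g_\tau(z_B)^{-\gamma}\|\eta_Bf_\tau\|_P^P.
\end{align*}
Sum over $B$, using \eqref{slow} for $g_\tau$. After the rescaling \eqref{resc}, we have
$$\int|f_\tau|^Pg_\tau^{-\gamma}\le\mathcal C(r^{1/2})(2N_2)^\gamma\sum_{c_\theta\in\tau}\|f_\theta\|_2^2.$$
This completes the proof.
\end{proof}

\section{Pruning and the high-low estimate}
Consider a translate of the dyadic grid in $\R^d$. Its cubes of side $r_k=2^{-k}$ are said to have \emph{level} $k$. For an $r$-family, let $k_*$ be the largest integer with $r_{k_*}\ge L^3r$. The family is \emph{adapted} to the grid if, for $0\le k\le k_*$, every centre is at distance at least $r_k/L^2$ from the boundary of its cube of level $k$.

A given centre has this property for a random translate with probability at least $1/2$. There are $O(\delta^{-d})$ centres. Hence every family splits into $O(L)$ adapted families.

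Put $G_0=L^{3d+1}$. Let $\mathcal G$ be the set of the numbers $2^iG_0$, $i\ge0$, that do not exceed $\delta^{-2d}$.

\begin{prop}\label{prune}
Let $(F_\theta)$ be an adapted family such that $\|F_\theta\|_\infty^2\le\mu_\theta$ and $\sum\mu_\theta\le1$. Put $m=\sum\|F_\theta\|_2^2$. Let $\lambda\ge G_0$ and $0<\varepsilon\le1$. There are a set $E$ and functions $\Phi_{l,G}$, for $1\le l\le k_*$ and $G\in\mathcal G$, with the following properties.

\textnormal{(i)} $|E|\le X^{C\log L}\varepsilon^\gamma K^p\lambda^{-p}m$.

\textnormal{(ii)} The spectrum of $\Phi_{l,G}$ lies in $\{|\xi|\lesssim1,\ |\omega-|\xi|^2|\lesssim r_l\}$, and
$$\int(|\Phi_{l,G}|^2*w_{2^l})^{1+1/d}\la\varepsilon^{-1}K^p\lambda^{-2/d}m.$$
For $G=G_0$, the factor $K^p$ can be replaced by $K^{p/2}$.

\textnormal{(iii)} Suppose that $z\notin E$ and $|F(z)|>\lambda$. Then there is $l(z)\in[1,k_*]$ such that $|\Phi_{l(z),G_0}(z)|>\lambda/2$. Moreover, for each $1\le l\le l(z)$ there is $G\in\mathcal G$ such that $|\Phi_{l,G}(z)|>\lambda/2$.
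\end{prop}

If $k_*\le0$, then $\|F\|_\infty\lesssim L^{3d/2}$ and there is nothing to prove. So assume that $k_*\ge1$. For a cube $\tau$, let $\mu_\tau$ and $m_\tau$ be the sums of $\mu_\theta$ and of $\|F_\theta\|_2^2$ over $c_\theta\in\tau$. Cubes with $\mu_\tau=0$ are ignored.

\subsection{The construction}
We first label the cubes of each level $k$. For $i=1,2,\dots$ in turn, proceed as follows. As long as some $r_k$-slab contains the centres of unlabelled cubes of total mass greater than $2^{-i}$, give these cubes the label $2^i$. Stop when $2^i$ exceeds the number of cubes, and give that label to all the remaining ones. Every slab then contains mass at most $2^{1-i}$ of cubes with label $2^i$.

Let $N(\tau)$ be the largest label among $\tau$ and its ancestors. Then:
\begin{itemize}
\item[(a)] $N(\sigma)\ge N(\tau)$ if $\sigma\subset\tau$;
\item[(b)] the cubes of level $k$ with $N(\tau)\le N$ are covered by $O(N)$ slabs;
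\item[(c)] $\sum\mu_\tau N(\tau)\lesssim L^2$, where the sum is over the cubes of level $k$ with centre in a given $r_k$-slab.
\end{itemize}
For (c), note that the ancestors of level $j$ of these cubes lie in $O(1)$ $r_j$-slabs, and sum over levels and labels.

Now fix $G\in\mathcal G$, and put
$$N_0=\varepsilon(\lambda^2/G)^{1/d},\qquad A_\tau=G\max\{1,N(\tau)/N_0\}^{d/(d-1)}.$$
Call $\tau$ \emph{heavy} if $N(\tau)\le N_0$, and \emph{light} otherwise. The children of a light cube are light.

For $\tau$ of level $k$, choose a partition of unity $\sum_T\psi_T=1$ with $\psi_T=\zeta_T^2$. The $\zeta_T$ are real lattice translates of a rescaled Schwartz function, adapted to tubes dual to their spectrum
$$\{|\xi|\le r_k/L^3,\ |\omega-2c_\tau\cdot\xi|\le(r_k/L^3)^2\}.$$
We define functions $H_\tau$ and $H'_\tau$, starting from the finest level. At level $k_*$ put $H_\tau=F_\tau$. At the other levels put $H_\tau=\sum_\sigma H'_\sigma$, where $\sigma$ runs over the children of $\tau$. Let $\chi_\tau$ be the sum of those $\psi_T$ for which
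$$\int\psi_T|H_\tau|^2\le A_\tau\mu_\tau\int\psi_T.$$
Put $H'_\tau=\chi_\tau H_\tau$ if $\tau$ is light, and $H'_\tau=0$ if $\tau$ is heavy.

Summing the enlargements of the spectra over the levels, we see that $H_\tau$ and $\chi_\tau H_\tau$ have spectrum in $\Theta(c_\tau,Cr_k)$. On this spectrum, $\xi$ is within $O(r_k/L^3)$ of a centre $c_\theta\in\tau$. Since the family is adapted, the spectra belonging to different cubes of level $k$ are $r_k/L^2$-separated in $\xi$. Bernstein's inequality, applied to each $\zeta_TH_\tau$, gives
\begin{equation}\label{sup}
\|\chi_\tau H_\tau\|_\infty^2\la A_\tau\mu_\tau.
\end{equation}

Put $\beta(A)=\min(1,K^pA^{-2/d})$. The next lemma shows that $K$ enters only once, although we prune at every level.

\begin{lem}\label{mass}
For every $\tau$, and for $s\in\{4,P\}$,
$$\int(1-\chi_\tau)|H_\tau|^2\la\beta(A_\tau)m_\tau,\qquad\int|\chi_\tau H_\tau|^s\la(A_\tau\mu_\tau)^{s/2-1}\beta(A_\tau)m_\tau.$$
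\end{lem}
\begin{proof}
Let $F^\flat_\tau=F_\tau$ at level $k_*$. At the other levels, let $F^\flat_\tau$ be the sum of $F_\sigma$ over the light children $\sigma$ of $\tau$. Thus $F_\tau^\flat=F_\tau$ if $\tau$ is light. Orthogonality, the definition of $K$ and H\"older's inequality give
\begin{equation}\label{flat}
\|F^\flat_\tau\|_2^2\lesssim m_\tau,\qquad\|F^\flat_\tau\|_p^p\lesssim K^p\mu_\tau^{q-1}\sum_{c_\theta\in\tau}\mu_\theta^{1-q}\|F_\theta\|_p^p\le K^p\mu_\tau^{q-1}m_\tau.
\end{equation}

Drop the index $\tau$, and put $a^2=A\mu$ and $b=\int(1-\chi)|H|^2$. By the choice of $\chi$, we have $b\ge a^2\int(1-\chi)$. By convexity,
\begin{align*}
|F^\flat-\chi H|^2&\le\chi|F^\flat-H|^2+(1-\chi)|F^\flat|^2\\
&\le|F^\flat-H|^2+(1-\chi)\big(2|F^\flat|^2-\tfrac12|H|^2\big).
\end{align*}
Also
$$2\int(1-\chi)|F^\flat|^2\le2\int_{|F^\flat|>a/4}|F^\flat|^2+\frac b8.$$
By \eqref{flat}, the last integral is $\lesssim\beta(A)m$.

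Put $\Delta_\tau=\|F_\tau^\flat-\chi_\tau H_\tau\|_2^2+b/4$. The functions $F_\sigma-\chi_\sigma H_\sigma$ belonging to the light children of $\tau$ are orthogonal, and their sum is $F_\tau^\flat-H_\tau$. Hence
$$\Delta_\tau\le\sum_{\sigma\text{ light child}}\Delta_\sigma+C\beta(A_\tau)m_\tau.$$
By (a), $\beta(A_\sigma)\le\beta(A_\tau)$ for $\sigma\subset\tau$. So $\Delta_\tau\lesssim L\beta(A_\tau)m_\tau$, which proves the first inequality.

For the second, \eqref{sup} gives
$$|\chi H|^s\la\min(|F^\flat|,a)^s+a^{s-2}|F^\flat-\chi H|^2.$$
Integrate, using $s\ge p$, \eqref{flat} and the bound for $\Delta_\tau$.
\end{proof}

\subsection{The set where the square function is large}
Let $g_k=g_k^G=\sum_\tau|H_\tau|^2*v_\tau$, where $\tau$ runs over level $k$.

\begin{lem}\label{highlow}
For each fixed $c>0$, all sufficiently large $L$ and all $k$,
$$|\{g_k>cG\}|\la\varepsilon^{-1}K^pG^{-1-1/d}\lambda^{-2/d}m.$$
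For $G=G_0$, the factor $K^p$ can be replaced by $K^{p/2}$. Moreover, $g_{k_*}\le G_0$.
\end{lem}
\begin{proof}
We have
$$|H_\tau|^2\le\sum_\sigma|H_\sigma|^2+\sum_{\sigma\ne\sigma'}H'_\sigma\overline{H'_{\sigma'}},$$
where $\sigma,\sigma'$ are children of $\tau$. Iterate this down to level $k_*$, where $\sum_\tau\|F_\tau\|_\infty^2\lesssim L^{3d}$. We obtain
$$g_k\le CL^{3d}+\sum_{k<j\le k_*}|h_j|,\qquad h_j=\sum_{(\sigma,\sigma')}(H'_\sigma\overline{H'_{\sigma'}})*v_{\tau(\sigma)}.$$
Here $(\sigma,\sigma')$ runs over the pairs of distinct light siblings of level $j$, and $\tau(\sigma)$ is their ancestor of level $k$.

On the spectrum of $H'_\sigma\overline{H'_{\sigma'}}$ we have $|\xi|\ge r_j/L^2$ and $|\omega-2c_\sigma\cdot\xi|\lesssim r_j^2$. So the pairs that contribute to a given frequency lie in $O(L^2)$ slabs. Apply the Cauchy--Schwarz inequality at each frequency, with the weights $(\mu_\sigma N(\sigma)\mu_{\sigma'}N(\sigma'))^{1/2}$. By (c), Plancherel's theorem and Lemma \ref{mass},
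$$\|h_j\|_2^2\la\sum_{\sigma\text{ light}}\frac{\|H'_\sigma\|_4^4}{\mu_\sigma N(\sigma)}\la\sum_{\sigma\text{ light}}\frac{A_\sigma\beta(A_\sigma)}{N(\sigma)}\,m_\sigma.$$
For a light cube, $A_\sigma^{1-1/d}/N(\sigma)=G^{1-1/d}/N_0$. Since $A_\sigma\ge G$ and $\beta(A)\le\min(K^pA^{-2/d},K^{p/2}A^{-1/d})$, we get
$$\|h_j\|_2^2\la N_0^{-1}\min\big(K^pG^{1-2/d},\,K^{p/2}G^{1-1/d}\big)\,m.$$
Chebyshev's inequality and the definition of $N_0$ complete the proof, because $G_0\la1$.
\end{proof}

\subsection{The discarded part}
Let $\mathcal R_k=\sum_\tau(H_\tau-H'_\tau)$ and $F^{(k)}=\sum_\tau H_\tau$, where $\tau$ runs over level $k$. Then
\begin{equation}\label{tele}
F=F^{(k)}+\sum_{j>k}\mathcal R_j.
\end{equation}

\begin{lem}\label{disc}
For all $k$,
$$\int_{g_k\le G}|\mathcal R_k|^P\le X^{C\log L}\varepsilon^\gamma K^p\lambda^{P-p}m.$$
\end{lem}
\begin{proof}
Write $\mathcal R_k=\sum_\tau(1-\chi_\tau)H_\tau+\sum_{\tau\text{ heavy}}\chi_\tau H_\tau$.

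Split the first sum according to the $O(L)$ values $N$ of $N(\tau)$. Each part is the sum of an $r_k$-family covered by $O(N)$ slabs, whose function $g[\cdot]$ is at most $g_k$. By Lemmas \ref{refined} and \ref{mass}, it contributes at most $X^{C\log L}(NG)^\gamma\beta(A)m$, where $A$ is the common value of $A_\tau$. Since $\frac2d\cdot\frac d{d-1}=\gamma$,
$$(NG)^\gamma\beta(A)\le K^pN_0^\gamma G^{\gamma-2/d}=K^p\varepsilon^\gamma\lambda^{2\gamma/d},$$
and $2\gamma/d=P-p$.

The heavy cubes are covered by $O(N_0)$ slabs and have $A_\tau=G$. By Lemma \ref{slabs}, H\"older's inequality and Lemma \ref{mass},
$$\Big\|\sum_{\tau\text{ heavy}}\chi_\tau H_\tau\Big\|_P^P\la N_0^\gamma\sum_{\tau\text{ heavy}}\mu_\tau^{-\gamma}\|\chi_\tau H_\tau\|_P^P\la(N_0G)^\gamma\beta(G)m.$$
This satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prune}]
We now let $G$ vary. Let $E$ be the union, over $k$ and $G$, of the sets
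$$\{g_k^G\le G,\ |\mathcal R_k^G|>\lambda/(2k_*)\}.$$
Lemma \ref{disc} gives (i).

Let $S_{l,G}=\{z:g_j^G(z)\le G\text{ for all }j\ge l\}$. If $z\in S_{l,G}\setminus E$ and $|F(z)|>\lambda$, then \eqref{tele} gives $|F^{(l),G}(z)|>\lambda/2$. For $l\ge1$ define
$$W_{l,G_0}=S_{l,G_0}\setminus S_{l-1,G_0},\qquad W_{l,G}=S_{l,G}\setminus S_{l,G/2}\quad(G>G_0).$$
Let $\mathcal Q_{l,G}$ be the set of dyadic cubes in $\R^n$ of side $2^l$ that meet $W_{l,G}$, and put
$$\Phi_{l,G}=F^{(l),G}\sum_{Q\in\mathcal Q_{l,G}}\eta_Q.$$
This function has the stated spectrum.

Let $Q\in\mathcal Q_{l,G}$. By \eqref{slow}, we have $g_j^{G'}\gtrsim G$ throughout $Q$ for some $j\ge l-1$, where $G'=\max(G/2,G_0)$. So Lemma \ref{highlow} bounds $\sum_Q|Q|$.

Also $g_l^G(z_Q)\lesssim G$. By \eqref{orth} and \eqref{slow}, the average of $|F^{(l),G}|^2$ over a cube of side $2^l$ at distance $2^ls$ from $Q$ is $\lesssim(1+s)^MG$. It follows that
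$$\||\Phi_{l,G}|^2*w_{2^l}\|_\infty\lesssim G,\qquad\||\Phi_{l,G}|^2*w_{2^l}\|_1\lesssim G\sum_Q|Q|.$$
This proves (ii).

Finally, let $z$ be as in (iii). We have $z\in S_{k_*,G_0}$. On the other hand $z\notin S_{0,G_0}$, since otherwise $\lambda^2\lesssim|F^{(0),G_0}(z)|^2\lesssim G_0$. So $z\in W_{l(z),G_0}$ for exactly one $l(z)\ge1$.

If $1\le l<l(z)$, then $z\notin S_{l,G_0}$. But $z\in S_{l,G}$ for the largest $G\in\mathcal G$, because $|H_\tau|\le\sum_{c_\theta\in\tau}|F_\theta|$ gives $g_j^G\lesssim\delta^{-d}$. Hence $z\in W_{l,G}$ for some $G$. This proves (iii).
\end{proof}

\section{The multilinear estimate}
\begin{prop}\label{multi}
Let $(c_0,\dots,c_d)$ be $1$-transversal. For $0\le j\le d$, let $(F_{j,\theta})_\theta$ be an $r$-family with $D_p(F_j)\le1$. Then
$$\int\min_j|F_j(x+2tc_j,t)|^p\,dx\,dt\le\mathcal M^p,\qquad\mathcal M^p:=X^{C\log L}K^{p-\kappa_0},$$
where $\kappa_0=\gamma p/(4n)$.
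\end{prop}
\begin{proof}
We first decompose a single family according to amplitude. Put $\mu_\theta=\|F_\theta\|_p^2$. For dyadic $a$, let $u_{\theta,a}$ be the restriction of $F_\theta$ to the set $\{a/2<|F_\theta|\mu_\theta^{-1/2}\le a\}$. Put
$$F_a=\sum_\theta u_{\theta,a}*\phi_\theta,\qquad M_a=a^{p-2}\sum_\theta\|u_{\theta,a}\|_2^2.$$
Then $\sum_aM_a\lesssim\sum_\theta\mu_\theta\le1$.

Fix a dyadic $\Lambda$. The sum of the $F_a$ with $a<\delta^d\Lambda$ is less than $\Lambda/4$ everywhere. Let $a_1=\Lambda/(L^4G_0)$. The sum of the $F_a$ with $a>a_1$ exceeds $\Lambda/4$ on a set of measure $\lesssim\Lambda^{-2}\sum_{a>a_1}a^{2-p}M_a$. After multiplication by $\Lambda^p$ and summation over $\Lambda$, this contributes $\la1$.

Split each of the remaining $O(L)$ families $F_a$ into $O(L)$ adapted families. Where $|F|>\Lambda$, outside the set just discarded, one of these pieces exceeds $\Lambda/L^3$. After division by $Ca$, such a piece satisfies the hypotheses of Proposition \ref{prune}, with $\lambda=\Lambda/(CL^3a)\ge G_0$ and
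\begin{equation}\label{ma}
m\lambda^{-p}\la M_a\Lambda^{-p}.
\end{equation}

Choose one piece for each $j$, with parameters $a_j,\lambda_j,m_j$. Let $\Omega$ be the set where the $j$-th normalized piece, evaluated at $z_j=(x+2tc_j,t)$, exceeds $\lambda_j$ for every $j$. Apply Proposition \ref{prune} to each piece with $\varepsilon=K^{-p/(4n)}$, obtaining $E_j$, $l_j(\cdot)$ and $\Phi^j_{l,G}$.

Suppose that $z\in\Omega$ and $z_j\notin E_j$ for all $j$. Put $l=\min_jl_j(z_j)$. By (iii), there are $G_j\in\mathcal G$ such that $|\Phi^j_{l,G_j}(z_j)|>\lambda_j/2$ for all $j$, and we can take $G_j$ to be the smallest element of $\mathcal G$ for at least one $j$. There are $\la1$ choices of $l$ and of the $G_j$. For each choice, Lemma \ref{mlr} and (ii) bound the measure of the corresponding set by
$$X^C\varepsilon^{-1}K^{p-p/(2n)}\prod_j\lambda_j^{-2/d}\big(\lambda_j^{-2/d}m_j\big)^{1/n}=X^CK^{p-p/(4n)}\prod_j(m_j\lambda_j^{-p})^{1/n}.$$
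Together with (i), \eqref{ma} and $\gamma\le1$, this gives
$$\Lambda^p|\Omega|\le X^{C\log L}K^{p-\kappa_0}\sum_jM_{j,a_j}.$$
Each amplitude occurs for only $O(L)$ values of $\Lambda$. Summing over the pieces and over $\Lambda$ completes the proof.
\end{proof}

\section{Reduction to the multilinear estimate}
The usual broad--narrow argument uses lower-dimensional decoupling at about $L/\log L$ scales, which is too costly here. We choose the scale from the density of the level set instead. Then only $O(\log L)$ steps are needed.

\begin{lem}\label{sample}
Let $\nu$ be a probability measure, let $c$ be a measurable map into $\R^d$ with finitely many values, and let $u\ge0$. Put $V=\|u\|_{L^q(\nu)}$. Let $Z$ be the integral of $\min_ju(o_j)$, with respect to $\nu^{n}$, over the tuples $(o_0,\dots,o_d)$ for which $(c(o_j))_j$ is $\rho$-transversal. Then there is a hyperplane $\Pi$ such that
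$$\int_{\mathrm{dist}(c,\Pi)>C\rho}u\,d\nu\lesssim Z^{\kappa_1}V^{1-\kappa_1},\qquad\kappa_1=(1+2nq')^{-1}.$$
\end{lem}
\begin{proof}
We begin with a geometric fact. In a nonempty finite set, choose $c_0$ arbitrarily, and choose each $c_j$ farthest from the affine span of the previous points. Call this distance $h_j$. In the Gram--Schmidt basis, $\mathsf A$ is triangular, with $|\mathsf A_{ij}|\le\mathsf A_{ii}=h_i$. So $\|\mathsf A^{-1}\|\lesssim1/h_d$. Hence a finite set with no $\rho$-transversal tuple lies within $C\rho$ of a hyperplane determined by $d$ of its points. (For affinely dependent points, fix a hyperplane containing them.)

Let $Y\le V$ be the minimum of the integral in the statement over all $\Pi$. We may assume that $Y>0$. By H\"older's inequality, for every $\Pi$,
$$\nu\{u\ge Y/2,\ \mathrm{dist}(c,\Pi)>C\rho\}\ge s:=(Y/2V)^{q'}.$$
Take $J=\lceil C's^{-2}\rceil$ independent samples from $\nu$, and keep those with $u\ge Y/2$. By the geometric fact, the probability that they contain no transversal tuple is at most $(J^d+1)(1-s)^{J-d}$. This is at most $1/2$ if $C'$ is large. So the transversal tuples in $\{u\ge Y/2\}$ have measure at least $J^{-n}/2$. Thus $Z\gtrsim Ys^{2n}$, which is the assertion.
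\end{proof}

Fix $C_0\ge\sqrt d$. Let $K(j,\alpha)$ be the least constant such that
$$\|f\|_{L^p(U)}\le K(j,\alpha)D_p(f)$$
for all families with constant $C_0$ and all sets $U$ of density at most $\alpha$ in every dyadic cube of side $2^{2^j}$. Put $K(-1,\alpha)=0$ and $\kappa_2=1/p-1/P$.

\begin{prop}\label{narrow}
For $j\ge0$, $0<\alpha<1$ and $\Lambda\ge1$,
$$K(j,\alpha)\la(\Lambda^{-\kappa_2}+\alpha^{1/p})K+\alpha^{-1/2}(1+\mathcal M^{\kappa_1}K^{1-\kappa_1})+K(j-1,C\Lambda\alpha).$$
If $2^{2^j}>1/\delta$, the same bound holds with $K$ on the left.
\end{prop}
\begin{proof}
Let $(f_\theta)$ be an $r$-family with $D_p(f)=1$, and put $\mu_\tau=\sum_{c_\theta\in\tau}\|f_\theta\|_p^2$. For the last assertion take $U=\R^n$. For dyadic $\lambda$, let $U_\lambda=U\cap\{\lambda<|f|\le2\lambda\}$.

Let $R_*$ be the largest power of $2$ not exceeding $1/r$. Among the dyadic cubes of side at most $R_*$ in which $U_\lambda$ has density greater than $\alpha$, select the maximal ones. They cover $U_\lambda$ up to a null set, and their sides are less than $2^{2^j}$. In a selected cube of side less than $R_*$, the density is at most $2^n\alpha$. We estimate the sum of $\lambda^p|U_\lambda\cap B|$ over all $\lambda$ and all selected cubes $B$.

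\medskip
\noindent\textbf{Step 1: the largest and the smallest cubes.} If $B$ has side $R_*$, then \eqref{orth} gives $\lambda^2\alpha\lesssim\sum_\theta|f_\theta|^2*w_{R_*}(z_B)$. These cubes therefore contribute $\lesssim\alpha^{-p/2}$.

The other cubes of side at most $1$ contribute $\lesssim\alpha\sum_Q\sup_Q|f|^p$, where $Q$ runs over the unit cubes. Since $f$ has bounded spectrum, this is $\lesssim\alpha\|f\|_p^p\lesssim\alpha K^p$.

It remains to treat each of the $O(L)$ sides $1<R<R_*$. Fix $R$, put $\rho=R^{-1/2}$, and let $\tau$ run over a grid of side $\rho$. For a cube $B$ of side $R$, let $\lambda_B$ be the largest level at which it is selected, and put $S_B=U_{\lambda_B}\cap B$. Then $|S_B|\sim\alpha|B|$, and the total contribution of $B$ is $\lesssim\lambda_B^p|S_B|$.

\medskip
\noindent\textbf{Step 2: the part away from a hyperplane.} For $z\in\R^n$, apply Lemma \ref{sample} to the measure $\mu_\tau\,w_R(y)\,dy$ on pairs $(\tau,y)$, with
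$$c=c_\tau,\qquad u=|f_\tau(z-y)|^2/\mu_\tau.$$
The resulting functions $V(z)$ and $Z(z)$ are comparable to constants on each $B$. Since $\|f_\tau\|_p^2\lesssim K^2\mu_\tau$, we have $\|V\|_q\lesssim K^2$. By Minkowski's inequality, \eqref{resc} and Proposition \ref{multi}, we have $\|Z\|_q\lesssim\mathcal M^2$.

Take the hyperplane given by the lemma at $z_B$. Write $f=f_{\rm near}+f_{\rm far}$, according to whether $c_\tau$ is within $C\rho$ of it or not. By \eqref{orth},
$$\int_B|f_{\rm far}|^2\lesssim|B|\,(Z^{\kappa_1}V^{1-\kappa_1})(z_B).$$
Since $|f|>\lambda_B$ on $S_B$,
$$\lambda_B^p|S_B|\lesssim\|f_{\rm near}\|_{L^p(S_B)}^p+\alpha^{1-q}|B|\,(Z^{\kappa_1}V^{1-\kappa_1})(z_B)^q.$$
The sum of the last term over $B$ is $\lesssim(\alpha^{-1/2}\mathcal M^{\kappa_1}K^{1-\kappa_1})^p$.

\medskip
\noindent\textbf{Step 3: the part near the hyperplane.} Put $u_\tau=\eta_Bf_\tau$ and
$$E_{\tau,B}=\{|u_\tau|>(\Lambda\alpha|B|)^{-1/p}\|u_\tau\|_p\}.$$
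Then $|E_{\tau,B}|\le\Lambda\alpha|B|$, and
$$\|u_\tau\|_{L^P(E_{\tau,B}^c)}\le(\Lambda\alpha|B|)^{-\kappa_2}\|u_\tau\|_p.$$
Split $u_\tau$ into its restrictions to $E_{\tau,B}$ and to the complement, and convolve both with $\phi_\tau$. Apply Lemma \ref{one} with exponent $p$ to the first parts. For the second parts, use H\"older's inequality on $S_B$, and then Lemma \ref{one} with exponent $P$. This gives
$$\|f_{\rm near}\|_{L^p(S_B)}\la\Lambda^{-\kappa_2}\Big(\sum_\tau\|\eta_Bf_\tau\|_p^2\Big)^{1/2}+\Big(\sum_\tau\|\eta_Bf_\tau\|_{L^p(E_{\tau,B})}^2\Big)^{1/2}.$$
Take the $\ell^p$ norm in $B$ and use Minkowski's inequality. The first term contributes $\lesssim\Lambda^{-\kappa_2}K$.

For the second term, let $E_\tau^h=\bigcup_B(E_{\tau,B}\cap(B+Rh))$ for $h\in\mathbb Z^n$. Then
$$\sum_B\|\eta_Bf_\tau\|_{L^p(E_{\tau,B})}^p\lesssim\sum_h(1+|h|)^{-2n}\|f_\tau\|_{L^p(E_\tau^h)}^p.$$
The set $E_\tau^h$ has density at most $\Lambda\alpha$ in every dyadic cube of side $R$. The change of variables in \eqref{resc} maps these cubes to sets of diameter $\lesssim R^{1/2}\le2^{2^{j-1}}$. So the image of $E_\tau^h$ has density at most $C\Lambda\alpha$ in every cube of side $2^{2^{j-1}}$. Hence
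$$\|f_\tau\|_{L^p(E_\tau^h)}\le K(j-1,C\Lambda\alpha)\mu_\tau^{1/2}.$$
Summing the squares over $\tau$ completes the proof. When $j=0$, there are no cubes to be treated in Steps 2 and 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $J\lesssim\log L$ with $2^{2^J}>1/\delta$. Apply Proposition \ref{narrow} for $j=J,J-1,\dots,0$, with $\alpha_j=(C\Lambda)^{-j-1}$. Since $\alpha_j^{1/p}\le\Lambda^{-\kappa_2}$ and $K\ge1$, we obtain
$$K\le X^{C\log L}\Big(\Lambda^{-\kappa_2}K+(C\Lambda)^{(J+1)/2}K^{1-\kappa_0\kappa_1/p}\Big).$$
Take $\Lambda=X^{C'\log L}$, with $C'$ so large that the first term is at most $K/2$. Since $K$ is finite, it follows that $K^{\kappa_0\kappa_1/p}\le X^{C(\log L)^2}$. This is \eqref{goal}.
\end{proof}

\begin{rem}
Suppose that $d\ge6$ and that the conclusion of Lemma \ref{slabs} holds in dimension $d$. Then the rest of the argument applies without change and gives \eqref{goal}. Our proof of that lemma needs $p_{d-1}\ge3$.
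\end{rem}

\section{Consequences}
\begin{proof}[Proof of Corollary \ref{surf}]
We use the iteration of Pramanik and Seeger \cite{PS07}; see also \cite{BD15}. Choose dyadic scales $1=\rho_0>\rho_1>\dots>\rho_J=\delta$ with $\rho_{i+1}\gtrsim\rho_i^{3/2}$ and $J\lesssim\log L$.

On a cube $\tau$ of side $\rho_i$, the function $\varphi$ differs from its quadratic Taylor polynomial by $O_\varphi(\rho_{i+1}^2)$. After an affine change of variables, the functions $f_\sigma$, for the subcubes $\sigma\subset\tau$ of side $\rho_{i+1}$, therefore form a family with constant $O_\varphi(1)$. Hence
$$\|f_\tau\|_p^2\lesssim_\varphi K^2\sum_\sigma\|f_\sigma\|_p^2.$$
Iterating gives the constant $(C_\varphi K)^J$, and Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sums}]
The functions $a_\xi\eta_B(x,t)e^{i(x\cdot\xi+t|\xi|^2)}$ form a $\delta$-family, and their $L^p$ norms are $\lesssim|a_\xi||B|^{1/p}$. Apply Theorem \ref{main}.
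\end{proof}

\end{document}
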